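# Rényi entropy of quasiparticle excited states in gapped and critical XY chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finitely many quasiparticles added to an arbitrary eigenstate of the fermionic chain or the spin-1/2 XY chain, at any couplings. Suppose their energies are much larger than $1/L$ and their momenta are far from those already excited. We prove that the Rényi entropy of any finite union of macroscopic intervals is then asymptotically unchanged if they are moved to a second, empty chain. This holds for every real index $n>0$. At finite energy above the ground state the error is $O(1/L)$ for $n>1$ and $O(\log L/L)$ for the von Neumann entropy. In the fermionic chain this proves a conjecture of Zhang and Rajabpour. In the XY chain the Jordan–Wigner strings couple the two chains, and the integer moments become a weighted sum of finite determinants over spin structures. With the known conformal field theory weights, we obtain the double-interval Rényi entropy at criticality and explain why all earlier formulas fail there.

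## 1 Introduction

The entanglement of excited states of quantum chains has been studied for highly excited states [1], for low-lying states of critical chains [2], and for states with a few quasiparticles [3–9]. In the last case the excess over the ground state often takes a simple form.

Consider a ring of $L$ sites, a subsystem $A$ with complement $B$, and the state $|K\rangle$ with a set $K$ of excited momenta. We write

$$
S^{(n)}_{A,K}=\frac{\log\operatorname{tr}\rho_{A,K}^n}{1-n},\qquad 
\mathcal F^{(n)}_{A,K}=\frac{\operatorname{tr}\rho^n_{A,K}}{\operatorname{tr}\rho^n_{A,G}},
$$

where $G$ is the ground state and $n=1$ denotes the von Neumann entropy. Castro-Alvaredo, De Fazio, Doyon and Szécsényi [4] found the universal value $[x^n+(1-x)^n]^r$ for $r$ distinct quasiparticles, with $x=|A|/L$. Zhang and Rajabpour [5,6] computed the corrections for nearby momenta in the extremely gapped limit. For fermions their result is an $r\times r$ determinant. They also found a different double-interval formula in the XY chain.

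Two problems remained open.

- Away from the extremely gapped limit, the evidence for the determinant formula was numerical. In [7] it was conjectured to hold above any reference eigenstate, and an additivity property was also conjectured. Additivity for disjoint intervals was later studied in [8].
- In critical XY chains, none of the analytical double-interval results agreed with the numerics of [5], even for one quasiparticle. To our knowledge this has not been explained.

In this paper we address both problems with one theorem. We start from the subsystem modes of [5]. Restricted modes were also used by Capizzi and Mazzoni [9], who showed that kinks in an ordered phase violate the universal formula for disjoint regions. We use the decomposition of the spin density matrix due to Fagotti and Calabrese [10], and its interpretation by Coser, Tonni and Calabrese [11] as a sum over spin structures. The new step is a decoupling of the subsystem modes with a relative error bound. Such a bound remains useful when $\operatorname{tr}\rho_A^n\to0$, as happens at criticality.

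Section 2 summarizes the results. Section 3 proves the decoupling theorem and applies it to the fermionic chain. Section 4 treats the XY chain, and section 5 contains discussions. Two technical arguments are in the appendices.

## 2 Summary of results

The ring is divided into consecutive segments $A_1,B_1,\dots,A_m,B_m$, with $A=\bigcup_iA_i$. Their lengths are $x_iL$ and $y_iL$, all at least $x_*L$ for a fixed $x_*>0$. We put $x=\sum_i x_i$ and $y=1-x$.

We add $r$ quasiparticles $K=\{k_1,\dots,k_r\}$ to an eigenstate $|K'\rangle$, where $K'$ may have any size. Let $\varepsilon_k$ be the quasiparticle energy and $\gamma$ the anisotropy. The small parameter and the error are

$$
\eta=\max_{k\in K}\Big[\frac{\max(1,|\gamma|)}{L\varepsilon_k}+\frac1{\operatorname{dist}(k,K')}\Big],\qquad
\delta_n(\eta)=\begin{cases}\eta,&n>1,\\ \eta\log(1/\eta),&n=1,\\ \eta^n,&0<n<1.\end{cases}
\tag{2.1}
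$$

The second term in $\eta$ is absent when $K'$ is empty. For finite-energy excitations of the ground state $\eta\sim1/L$, which is the convergence rate observed numerically in [5].

In section 3 we prove the decoupling theorem (3.4), uniformly in the couplings. It gives the determinant formula (3.10) for all $n>0$ and all reference states, and the additivity property (3.11).

In section 4 we obtain the single-particle formula (4.1) for all $n>0$. For integer $n$ we obtain the formula (4.7), valid for any number of intervals and quasiparticles. We evaluate the excess entropy in both gapped phases and, for two intervals, at criticality. For one quasiparticle in a critical chain with central charge $c$ and cross ratio $\xi$,

$$
\mathcal F^{(2)}_{A_1A_2,k}\to x^2+y^2-4\,\frac{(1-\xi)^{c/2}x_1x_2+\xi^{c/2}y_1y_2}{1+(1-\xi)^{c/2}+\xi^{c/2}} .
\tag{2.2}
$$

The closed forms at criticality use the ground-state result of [11], which is a conformal field theory result. Everything else is proved on the lattice.

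## 3 Fermionic chain

We consider

$$
H=\sum_{j=1}^L\Big[\lambda\big(a_j^\dagger a_j-\tfrac12\big)-\tfrac12\big(a_j^\dagger a_{j+1}+\gamma\,a_j^\dagger a^\dagger_{j+1}+\text{h.c.}\big)\Big]
$$

with even $L$ and antiperiodic boundary conditions. Momenta are half-integers modulo $L$, and $|k-q|$ is the circular distance. Define

$$
\varphi_k=\frac{2\pi k}L,\qquad z_k=\lambda-\cos\varphi_k+\mathrm i\gamma\sin\varphi_k,\qquad \varepsilon_k=|z_k|,\qquad \zeta_k=\frac{z_k}{\varepsilon_k}.
$$

Where $z_k=0$ we choose any phases with $\zeta_{-k}=\bar\zeta_k$. Up to a phase, the Bogoliubov modes of [5] are

$$
c_k=\frac1{2\sqrt L}\sum_{j=1}^L \mathrm e^{\mathrm ij\varphi_k}\big[(\zeta_k+1)a_j+(\zeta_k-1)a_j^\dagger\big],
\tag{3.1}
$$

and $|K\rangle=c^\dagger_{k_1}\cdots c^\dagger_{k_r}|G\rangle$. For a segment $X$, let $c_{X,k}$ be the part of (3.1) with $j\in X$, and let

$$
\beta_X(q)=\frac1L\sum_{j\in X}\mathrm e^{2\pi\mathrm ijq/L},\qquad |\beta_X(q)|\le\frac1{2|q|}\quad(q\ne0).
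\tag{3.2}
$$

We also write $\beta_X$ for the $r\times r$ matrix with entries $\beta_X(k-k')$, $k,k'\in K$. Note that $\sum_X\beta_X=1$.

### 3.1 Decoupling theorem

Choose an order of the segments. The Hilbert space becomes $\bigotimes_X\mathcal H_X$, and a fermion in $X$ carries the string $\prod_{Y<X}P_Y$, where $P_Y$ is the fermion parity of $Y$. Even operators supported in $X$ act on $\mathcal H_X$ alone. We need two orders:

- The *fermionic order* puts all $A_i$ before all $B_i$. It gives the entropy of the fermionic chain.
- The *spin order* $A_1<B_1<A_2<\cdots$ gives the entropy of the XY chain.

For a state $\Psi$, we denote by $S^{(n)}(\Psi)$ the entropy of $A$ in the chosen order.

Now add a second, empty chain with fermions $\tilde a_j$ and the same segments. In each segment its sites are placed first. Put $b_k=L^{-1/2}\sum_j\mathrm e^{\mathrm ij\varphi_k}\tilde a_j$ and $\chi_K=b_{k_1}^\dagger\cdots b^\dagger_{k_r}|0\rangle$. This is the excited state of the extremely gapped chain. Let $\chi_{K,t}$ be its component with segment parities $t=(t_X)\in\mathbb Z_2^{2m}$. We define

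$$
\chi_K\boxtimes\Psi\equiv b_{k_1}^\dagger\cdots b^\dagger_{k_r}\big(|0\rangle\otimes\Psi\big)=\sum_t\chi_{K,t}\otimes Q_t\Psi,\qquad 
Q_t=\prod_X\Big(\prod_{Y<X}P_Y\Big)^{t_X}.
\tag{3.3}
$$

**Theorem.** *Fix $r$, $x_*$ and $n>0$. There are constants $C,L_0,\eta_0$, depending only on these, such that for all $\gamma,\lambda,K,K'$ with $L\ge L_0$ and $\eta\le\eta_0$, and in either order,*

$$
\big|S^{(n)}(|K\cup K'\rangle)-S^{(n)}(\chi_K\boxtimes|K'\rangle)\big|\le C\,\delta_n(\eta).
\tag{3.4}
$$

The proof occupies the next two subsections. All implied constants depend only on $r,x_*,n$.

### 3.2 Subsystem modes

Operators linear in $a_j,a_j^\dagger$ form a Hilbert space with inner product $\langle f,g\rangle=\{f^\dagger,g\}$. Its norm $|f|$ satisfies $\|f\|\le|f|\le\sqrt2\|f\|$. The space is the orthogonal sum $\mathfrak a\oplus\mathfrak a^\dagger$, where $\mathfrak a$ consists of the annihilators of $|K'\rangle$. It is spanned by $c_q$ with $q\notin K'$ and $c_q^\dagger$ with $q\in K'$. Let $\Pi$ be the projection onto $\mathfrak a^\dagger$.

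From (3.1),

$$
\{c_{X,k},c_q^\dagger\}=\tfrac12\beta_X(k-q)(\zeta_k\bar\zeta_q+1),\qquad
\{c_{X,k},c_{-q}\}=\tfrac12\beta_X(k-q)(\zeta_k\bar\zeta_q-1).
\tag{3.5}
$$

For $k\in K$ we have $|\zeta_k-\zeta_q|\le2|z_k-z_q|/\varepsilon_k\le4\pi\eta|k-q|$. With (3.2), this gives

$$
|\Pi c_{X,k}|^2\le\sum_{q\in K'}\frac1{4|k-q|^2}+\sum_{\Delta\ge1}\frac{\min(1,4\pi^2\eta^2\Delta^2)}{2\Delta^2}=O(\eta).
\tag{3.6}
$$

For $k,k'\in K$ it also gives

$$
\{c_{X,k},c^\dagger_{X,k'}\}=\beta_X(k-k')+O(\eta),\qquad \{c_{X,k},c_{X,k'}\}=O(\eta).
\tag{3.7}
$$

For large $L$ the matrices $\beta_X$ are bounded below by a positive constant. Suppose not, and take a sequence with $L\to\infty$ whose lowest eigenvalue tends to zero. Pass to a subsequence along which the rescaled endpoints of $X$ converge and each momentum difference is constant or diverges. By (3.2), $\beta_X$ converges to a block diagonal matrix. Each block is the Gram matrix of distinct exponentials on an interval of length at least $x_*$. The limit is therefore positive definite, a contradiction.

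By (3.7), the $r$ operators $\beta_X^{-1/2}c_X$ obey the canonical anticommutation relations up to $O(\eta)$. Apply the real Gram–Schmidt procedure to their Majorana components. This changes them by $O(\eta)$ and produces exact canonical modes $d_{X,1},\dots,d_{X,r}$ supported in $X$. Define

$$
f_X=\beta_X^{1/2}d_X,\qquad f_k=\sum_Xf_{X,k}=c_k+O(\eta).
$$

The $f_{X,k}$ have exactly the anticommutators of the restricted modes $b_{X,k}$ of the second chain. In particular the $f_k$ are orthonormal.

Choose an orthonormal basis $g_1,\dots,g_{2mr}$ of the span of all $d_{X,i}$, with $g_i=f_{k_i}$ for $i\le r$. By (3.6),

$$
u_i\equiv-\Pi g_i=O(\sqrt\eta).
$$

### 3.3 Decoupling of the subsystem modes

The operators $c_{k_1},\dots,c_{k_r},(1-\Pi)g_{r+1},\dots,(1-\Pi)g_{2mr}$ lie in $\mathfrak a$. The $i$th one equals $g_i+u_i+O(\eta)$, and their Gram matrix is $1+O(\eta)$. Gram–Schmidt gives canonical modes

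$$
e_i=g_i+u_i+O(\eta)\in\mathfrak a,\qquad e_i=c_{k_i}\quad(i\le r).
$$

We now rotate $g_i$ into $e_i$. Since $\langle g_j,u_i\rangle=-\langle u_j,u_i\rangle=O(\eta)$, we can write

$$
u_i=u_i^\perp+\sum_j\Lambda_{ij}g_j^\dagger+O(\eta),\qquad \Lambda_{ij}=\{g_j,u_i\},
$$

where $u_i^\perp$ anticommutes with all $g_j,g_j^\dagger$. The matrix $\Lambda$ is antisymmetric, because $\{g_i,g_j\}=0$ and anticommutators vanish within $\mathfrak a$ and within $\mathfrak a^\dagger$. Set

$$
T_1=\sum_iu_i^\perp g_i^\dagger-\text{h.c.},\qquad T_2=\frac12\sum_{i,j}\Lambda_{ij}g_j^\dagger g_i^\dagger-\text{h.c.}
$$

Both are $O(\sqrt\eta)$, and $[T_1+T_2,g_i]=u_i+O(\eta)$. Conjugation by $\mathrm e^{T_1}\mathrm e^{T_2}$ therefore sends the $g_i$ to canonical modes within $O(\eta)$ of the $e_i$.

The remaining difference is removed one Majorana operator at a time, by a rotation through an angle $O(\eta)$ in the plane spanned by that operator and its target. Each rotation fixes the operators already matched. Their product is a Gaussian unitary $W=1+O(\eta)$. Thus

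$$
U=W\mathrm e^{T_1}\mathrm e^{T_2},\qquad Ug_iU^\dagger=e_i,
\tag{3.8}
$$

and $U$ is an even polynomial in a bounded number of linear operators.

Let $N=\sum_{X,i}d_{X,i}^\dagger d_{X,i}$. For every normalized eigenvector $\Phi$ of $N$ we claim

$$
S^{(n)}(U\Phi)=S^{(n)}(\Phi)+O(\delta_n(\eta)).
\tag{3.9}
$$

This follows by applying the lemma of appendix A twice.

1. $T_2$ changes $N$ by $\pm2$, so it is odd under the local unitary $J=\mathrm i^N$. The lemma applies to $\mathrm e^{T_2}$ acting on $\Phi$.
2. $T_1$ is odd under $J=(-1)^N$, and $\mathrm e^{T_2}\Phi$ is an eigenvector of this $J$. The lemma applies to $W\mathrm e^{T_1}$ acting on $\mathrm e^{T_2}\Phi$.

By (3.8), $\Phi_0=U^\dagger|K'\rangle$ is annihilated by every $d_{X,i}$. Since $U$ is even, it commutes with the $b_k^\dagger$. Up to a sign,

$$
|K\cup K'\rangle=U f^\dagger_{k_1}\cdots f^\dagger_{k_r}\Phi_0,\qquad \chi_K\boxtimes|K'\rangle=U(\chi_K\boxtimes\Phi_0).
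$$

The vectors on which $U$ acts have $N=r$ and $N=0$, so (3.9) applies to both.

These two vectors have the same Schmidt spectrum. In each segment, rotate the modes $d_X$ by $\pi/2$ into the modes $\beta_X^{-1/2}b_X$. This is an even unitary supported in $X$. It sends $f_{X,k}$ to $b_{X,k}$ and fixes $|0\rangle\otimes\Phi_0$. This proves the theorem. $\square$

The proof used only $z_{-k}=\bar z_k$ and a Lipschitz bound on $z$. It therefore covers every translation-invariant chain with real finite-range hopping and pairing, with $\max(1,|\gamma|)$ replaced by the Lipschitz constant.

### 3.4 Determinant formula and additivity

In the fermionic order, the only part of $Q_t$ connecting $A$ and $B$ is $P_A^{t_B}$, where $t_B=\sum_jt_{B_j}$. Since $t_B=r-t_A$ modulo 2, this factor can be applied within $A$. Hence $\chi_K\boxtimes\Psi$ and $\chi_K\otimes\Psi$ differ by local unitaries.

The entropy of $\chi_K$ is known from its correlation matrix [5]. With $\beta_A=\sum_i\beta_{A_i}$, we obtain

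$$
S^{(n)}_{A,K\cup K'}-S^{(n)}_{A,K'}=\frac{\log\det\big[\beta_A^n+(1-\beta_A)^n\big]}{1-n}+O(\delta_n(\eta)).
\tag{3.10}
$$

At $n=1$ the first term is $-\operatorname{tr}[\beta_A\log\beta_A+(1-\beta_A)\log(1-\beta_A)]$. The condition $\eta\to0$ is the large-energy and large-separation condition conjectured in [7]. The reference state may obey a volume law.

For fixed $\lambda$ and $\gamma\ne0$, additivity needs no energy condition. Let $K,K'$ have bounded size and large mutual distance $D$. As a function of momentum, $z$ has at most one zero, and it is simple. One of the two sets, say $K$, stays at distance at least $D/2$ from this zero, so $\eta=O(1/D)$. Applying (3.10) above $|K'\rangle$ and above $|G\rangle$ gives

$$
S^{(n)}_{A,K\cup K'}+S^{(n)}_{A,G}-S^{(n)}_{A,K}-S^{(n)}_{A,K'}=O(\delta_n(1/D)),
\tag{3.11}
$$

with a constant that also depends on $\gamma,\lambda$. This is the additivity conjecture of [7] for these chains and sets.

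## 4 XY chain

The Jordan–Wigner transformation maps $H$ to the XY chain

$$
H=-\sum_j\Big(\frac{1+\gamma}4\sigma_j^x\sigma_{j+1}^x+\frac{1-\gamma}4\sigma_j^y\sigma_{j+1}^y+\frac\lambda2\sigma_j^z\Big).
$$

As in [5], the spin chain is periodic for an even number of quasiparticles and antiperiodic for an odd number. We now use the spin order. For one interval it coincides with the fermionic order. For $m\ge2$ the strings $Q_t$ in general cannot be removed by local unitaries.

### 4.1 Single-particle state $|k\rangle$

Let $\rho_A,\rho_B$ be the spin density matrices of the reference state. In (3.3) the particle lies in one segment, with probability equal to that segment's length divided by $L$.

The part with the particle in $A$ and the part with the particle in $B$ have orthogonal supports on both sides. Tracing the second over $B$ and the first over $A$, we find that the spectrum of (3.3) is the union of the spectra of

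$$
\sum_jy_j\,(P_{A_1}\cdots P_{A_j})\rho_A(P_{A_1}\cdots P_{A_j}),\qquad
\sum_ix_i\,(P_{B_1}\cdots P_{B_{i-1}})\rho_B(P_{B_1}\cdots P_{B_{i-1}}).
\tag{4.1}
$$

By the theorem, this determines $S^{(n)}_{A,\{k\}\cup K'}$ up to $O(\delta_n(\eta))$ for every $n>0$.

For $n>1$, the map $\rho\mapsto\operatorname{tr}\rho^n$ is convex and superadditive on positive matrices. For $n<1$ it is concave and subadditive [14]. Let $\mathsf H_n$ be the Rényi entropy of a probability distribution. Up to the same error,

$$
\mathsf H_n(x,y)\le S^{(n)}_{A,\{k\}\cup K'}-S^{(n)}_{A,K'}\le \mathsf H_n(x_1,y_1,\dots,x_m,y_m),
\tag{4.2}
$$

where the case $n=1$ follows by continuity in (4.1).

The universal value is thus a lower bound. By strict convexity or concavity, (4.1) attains it exactly when $\rho_A$ commutes with each $P_{A_i}$ and $\rho_B$ with each $P_{B_j}$. Any order-parameter correlation between different intervals spoils this condition.

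### 4.2 Multi-particle states and multiple intervals

Let $n\ge2$ be an integer. View a state as a matrix from $\mathcal H_B$ to $\mathcal H_A$. Write $\Psi$ for its matrix in the fermionic order and $\Psi_{\rm s}$ for its matrix in the spin order. For $\mu,w\in\mathbb Z_2^{m-1}$ define

$$
R_j=\prod_{i>j}P_{A_i},\qquad R^\mu=\prod_{j<m}R_j^{\mu_j},\qquad P^w=\prod_{j<m}P_{B_j}^{w_j}.
$$

Changing the order moves $B_j$ past the $A_i$ with $i>j$. Therefore

$$
\Psi_{\rm s}=\sum_wE_w\Psi P^w,\qquad E_w=2^{1-m}\sum_\mu(-1)^{\mu\cdot w}R^\mu,
$$

where $E_w$ projects onto $R_j=(-1)^{w_j}$. With $w_{n+1}=w_1$,

$$
\operatorname{tr}(\Psi_{\rm s}\Psi_{\rm s}^\dagger)^n=\sum_{w_1,\dots,w_n}\operatorname{tr}\prod_{a=1}^n\big(E_{w_a}\Psi P^{w_a+w_{a+1}}\Psi^\dagger\big).
$$

Expand each projector. Summing over a common shift of the $w_a$ forces $\sum_a\mu_a=0$ and lets us set $w_n=0$. There remain $4^g$ labels $e=(\mu_a,w_a)_{a<n}$, with $g=(m-1)(n-1)$. These are the spin structures. With $(-1)^e=(-1)^{\sum_a\mu_a\cdot w_a}$ and $\nu_a=w_a+w_{a+1}$,

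$$
\operatorname{tr}(\Psi_{\rm s}\Psi_{\rm s}^\dagger)^n=2^{-g}\sum_e(-1)^eZ_e(\Psi),\qquad
Z_e(\Psi)=\operatorname{tr}\prod_{a=1}^n\big(R^{\mu_a}\Psi P^{\nu_a}\Psi^\dagger\big).
\tag{4.3}
$$

This is the decomposition of [10,11].

In the fermionic order, the local unitaries relating $\chi_K\boxtimes\Psi$ to $\chi_K\otimes\Psi$ are functions of parities. They commute with the insertions in (4.3) and cancel in the trace. Hence

$$
Z_e(\chi_K\boxtimes\Psi)=D_e\,Z_e(\Psi),\qquad D_e\equiv Z_e(\chi_K).
\tag{4.4}
$$

To compute $D_e$, define the $r\times r$ matrices

$$
M^A_a=\sum_{i=1}^m(-1)^{\sum_{j<i}\mu_{a,j}}\beta_{A_i},\qquad
M^B_a=\beta_{B_m}+\sum_{j<m}(-1)^{\nu_{a,j}}\beta_{B_j}.
\tag{4.5}
$$

Expand $\chi_K$ over the subset $I\subset K$ of particles lying in $A$, with shuffle sign $\operatorname{sgn}I$. Overlaps of Slater states are minors, so

$$
D_e=\sum_{\{I_a,J_a\}}\prod_{a=1}^n\det(M_a^A)_{J_{a-1}I_a}\;\operatorname{sgn}I_a\operatorname{sgn}J_a\,\det(M_a^B)_{J_a^cI_a^c}.
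$$

Here all subsets have equal size and $J_0=J_n$. By Jacobi's identity, the last three factors equal $\det M_a^B\,\det[(M_a^B)^{-1}]_{I_aJ_a}$. The Cauchy–Binet formula then gives

$$
D_e=\Big(\prod_{a=1}^n\det M_a^B\Big)\det\Big[1+M_1^A(M_1^B)^{-1}\cdots M_n^A(M_n^B)^{-1}\Big].
\tag{4.6}
$$

This is a polynomial in the matrix entries, so it extends to singular $M_a^B$.

Combining (3.4), (4.3) and (4.4), we obtain

$$
\boxed{\ \frac{\operatorname{tr}\rho^n_{A,K\cup K'}}{\operatorname{tr}\rho^n_{A,K'}}=\big(1+O(\eta)\big)\,\frac{\sum_e(-1)^eZ_e(|K'\rangle)\,D_e}{\sum_e(-1)^eZ_e(|K'\rangle)}\ }
\tag{4.7}
$$

The leading term depends on the couplings and the reference state only through the $Z_e$. It depends on the added momenta only through the $D_e$.

### 4.3 Double interval

For $m=n=2$ the labels are $\mu,w\in\{0,1\}$ and the sign is $(-1)^{\mu w}$. Since the matrices (4.5) are Hermitian, (4.6) becomes

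$$
D_{\mu w}=\Big|\det\Big[\beta_{B_2}+(-1)^w\beta_{B_1}+\mathrm i\big(\beta_{A_1}+(-1)^\mu\beta_{A_2}\big)\Big]\Big|^2 .
\tag{4.8}
$$

When all momentum differences are large,

$$
D_{\mu w}\to\big[(x_1+(-1)^\mu x_2)^2+(y_2+(-1)^wy_1)^2\big]^r .
$$

As a check, the extremely gapped ground state has all $Z_e=1$, so $\mathcal F^{(2)}=\frac12(D_{00}+D_{10}+D_{01}-D_{11})$. This equals $x^2+y^2$ for $r=1$ and $(x^2+y^2)^2-16x_1x_2y_1y_2$ for $r=2$, in agreement with [5]. The point $(\gamma,\lambda)=(0,1)$ has the same ground state, which is why it showed no mismatch in [5].

### 4.4 Critical XY chains

For $m=2$, the $Z_e(G)$ are the $4^{n-1}$ terms studied in [11]. We use the following result of that paper. In the critical Ising ($c=1/2$) and XX ($c=1$) chains, each ratio $Z_e/Z_0$ tends to

$$
\big|\Theta[e](0|\tau)/\Theta(0|\tau)\big|^{2c}.
$$

Here $\tau$ is the period matrix of the replica surface, and $\Theta[e]$ is the Riemann theta function with the characteristic assigned there to the term $e$.

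This result was derived in field theory and checked numerically in [11]. We transfer it to the ring by conformal invariance, and along the critical lines by universality. Inserting it into (4.7) gives $\mathcal F^{(n)}$ for every integer $n\geq 2$.

For $n=2$ the ratios are

$$
\frac{Z_{10}}{Z_{00}}\to(1-\xi)^{c/2},\qquad \frac{Z_{01}}{Z_{00}}\to\xi^{c/2},\qquad\frac{Z_{11}}{Z_{00}}\to0,\qquad 
\xi=\frac{\sin\pi x_1\,\sin\pi x_2}{\sin\pi(x_1+y_1)\,\sin\pi(x_2+y_1)}.
$$

For any fixed number of quasiparticles with $L\varepsilon_k\to\infty$, we therefore get

$$
\mathcal F^{(2)}_{A_1A_2,K}=\frac{D_{00}+(1-\xi)^{c/2}D_{10}+\xi^{c/2}D_{01}}{1+(1-\xi)^{c/2}+\xi^{c/2}}+o(1).
\tag{4.9}
$$

For $r=1$ this is (2.2), which is strictly below $x^2+y^2$. The mismatch in [5] thus survives at infinite size. It arises because the critical ground state weights the spin structures unequally, whereas the extremely gapped formula sets all $Z_e$ equal.

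Among the couplings considered in [5], $(\gamma,\lambda)=(0.5,1)$ and $(1,1)$ have $c=1/2$. The points $(0,0)$ and $(0,0.5)$ have $c=1$. So does $\gamma=\infty$, which on-site rotations map to the XX chain.

### 4.5 Gapped XY chains

Fix $\gamma,\lambda\ge0$ and take $K'=\emptyset$ and $n\ge1$. In appendix B we prove the following, with error $O(\delta_n(1/L))$ and constants depending on the couplings.

- In the paramagnet $\lambda>1$, the excess entropy is $S^{(n)}(\chi_K)$ in the spin order. The extremely gapped formulas of [5] hold throughout this phase.
- In the ordered phase $\lambda<1$, $\gamma>0$, the excess entropy is $\mathsf H_n$ of the distribution formed by the squared Schmidt coefficients of all the components $\chi_{K,t}$.

For one particle these are the lower and upper bounds in (4.2). The upper one has the form found for a kink in [9].

For four equal segments and one quasiparticle, the limiting values are:

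| Chain | $\mathcal F^{(2)}$ |
|---|---|
| paramagnet | $1/2$ |
| critical XX | $\sqrt2/4$ |
| critical Ising | $\frac12-\frac{1}{2(2+2^{1/4})}$ |
| ordered | $1/4$ |

## 5 Discussions

We have reduced the entropy of quasiparticle excited states to that of the state (3.3), with an error that is uniform in the couplings and in the reference eigenstate. For fermions the excess entropy is independent of the reference state. For disjoint spin intervals it depends on that state through the weights in (4.7), and at criticality it detects the central charge.

The number of added quasiparticles is fixed throughout, and we have not treated interacting or bosonic chains. Formula (4.1) reduces the critical single-particle von Neumann entropy to a ground-state quantity, but we have not evaluated that quantity in closed form. Recent work on the two-interval ground-state entropy [12] may help. We have also not compared (4.9) quantitatively with the numerical data of [5].

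## Appendix A: Stability of the Rényi entropy

**Lemma.** *Let $U$ and $J$ be unitary polynomials in a bounded number of linear fermion operators, with $J$ a product of even unitaries on single segments. Let $\Phi$ be a unit vector with $J\Phi\propto\Phi$. If*

$$
\|U-1\|=O(\sqrt\eta),\qquad \|U+JUJ^\dagger-2\|=O(\eta),
$$

*then $S^{(n)}(U\Phi)-S^{(n)}(\Phi)=O(\delta_n(\eta))$, uniformly in $\Phi$ and $L$.*

**Reduction to bounded dimension.** In each segment $X$, the components of the given linear operators lie in the span of a bounded number of orthonormal Majorana operators. Add one if necessary so that this number is odd. Together with $P_X$ they form an even number of anticommuting involutions, which generate a full matrix algebra.

Consequently $\mathcal H_A=h_A\otimes\mathcal H_A'$ and $\mathcal H_B=h_B\otimes\mathcal H'_B$, where $h_A,h_B$ have bounded dimension. The operators $U$ and $J$, strings included, act only on $h_A\otimes h_B$.

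Regard states as matrices, so that $\operatorname{tr}\rho_A^n=\|\Phi\|_p^p$ with $p=2n$. Any operator $V$ on $h_A\otimes h_B$ is a sum of boundedly many product Pauli unitaries, with coefficients at most $\|V\|$. Thus

$$
\|V\Phi\|_p\le C\|V\|\,\|\Phi\|_p\qquad(p>0).
$$

Put $\Phi_\pm=\frac12(U\pm JUJ^\dagger)\Phi$. Then

$$
\|\Phi_+-\Phi\|_p=O(\eta)\|\Phi\|_p,\qquad\|\Phi_-\|_p=O(\sqrt\eta)\|\Phi\|_p .
\tag{A.1}
$$

Moreover $U\Phi=\Phi_++\Phi_-$ has the same singular values as $\Phi_+-\Phi_-$, which equals $JU\Phi$ up to a phase.

**The case $n\ne1$.** We use three standard inequalities for matrices $F,F'$ [13,14]:

$$
\begin{aligned}
&\big[\tfrac12(\|F+F'\|_p^p+\|F-F'\|_p^p)\big]^{2/p}\le\|F\|_p^2+(p-1)\|F'\|_p^2, &&p\ge2,\\
&\tfrac12(\|F+F'\|_p^p+\|F-F'\|_p^p)\le\|F\|_p^p+\|F'\|_p^p, &&1\le p\le2,\\
&\|F+F'\|_p^p\le\|F\|_p^p+\|F'\|_p^p, &&0<p\le1.
\end{aligned}
$$

For $p\ge1$ the triangle inequality gives $\|\Phi_+\|_p\le\|U\Phi\|_p$. For $p\ge2$ the first inequality gives

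$$
\|U\Phi\|_p^2\le\|\Phi_+\|_p^2+(p-1)\|\Phi_-\|_p^2 .
\tag{A.2}
$$

For $p<2$ the other two give $\big|\|U\Phi\|_p^p-\|\Phi_+\|_p^p\big|\le\|\Phi_-\|_p^p$. With (A.1), the ratio $\|U\Phi\|_p^p/\|\Phi\|_p^p$ is $1+O(\eta)$ for $n>1$ and $1+O(\eta^n)$ for $n<1$.

**The case $n=1$.** Let $b=\|\Phi_-\|_2^2=O(\eta)$, so that $\|\Phi_+\|_2^2=1-b$. Let $S_\pm$ be the entropies of the normalized vectors $\Phi_\pm$. Inequality (A.2) is an equality at $p=2$, so we may differentiate it there; a related use of such inequalities appears in [15]. The result is

$$
S(U\Phi)\ge(1-b)S_++bS_--2b .
$$

The matrix $\sigma=\Phi_+\Phi_+^\dagger+\Phi_-\Phi_-^\dagger$ is the average of the reduced states of $\Phi_+\pm\Phi_-$. Concavity and the mixing bound give

$$
S(U\Phi)\le S(\sigma)\le(1-b)S_++bS_-+\mathsf H_1(b,1-b).
$$

Hence $S(\sigma)-S(U\Phi)=O(\eta\log(1/\eta))$.

By (A.1), $\sigma$ and $\Phi\Phi^\dagger$ are at trace-norm distance $\epsilon=O(\eta)$. They have the same marginal on $\mathcal H'_A$, so their entropies differ by the difference of the conditional entropies $S(h_A|\mathcal H_A')$. The Alicki–Fannes inequality [16] bounds this by $4\epsilon\log\dim h_A+2\mathsf H_1(\epsilon,1-\epsilon)$, which is again $O(\eta\log(1/\eta))$. $\square$

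## Appendix B: Gapped XY chains

**Factorization of the ground state.** For $\lambda>1$, take the reference state $G^0=|0\rangle$ and $\zeta^0=1$. In the ordered phase, take $G^0$ to be the ground state at $(\gamma,\lambda)=(1,0)$, with $\zeta^0=-\mathrm e^{-\mathrm i\varphi}$. This is the even superposition of the two states fully polarized along the $x$ axis.

In each case $\zeta$ and $\zeta^0$ have equal winding numbers and agree at $\varphi=0$. So $\zeta=\zeta^0\mathrm e^{\mathrm i\vartheta}$ with $\vartheta$ real, odd, periodic and analytic. By (3.1), $G=\mathrm e^{T}G^0$, where $T$ multiplies the Fourier modes of $a_j+a_j^\dagger$ by $\mathrm e^{\mathrm i\vartheta}$ under conjugation. The generator $T$ is quadratic, with exponentially decaying coefficients.

We split this unitary as in [17]. Write $T=T_{\rm in}+T_{\rm cut}$, where $T_{\rm in}$ contains the terms lying within one segment. Then

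$$
\mathrm e^{T}=\mathrm e^{T_{\rm in}}\;\mathcal T\exp\int_0^1\mathrm e^{-sT_{\rm in}}T_{\rm cut}\,\mathrm e^{sT_{\rm in}}\,\mathrm ds .
$$

The one-particle propagator of $T_{\rm in}$ decays exponentially. Hence the coefficient of the integrand at sites $j,l$ is at most $C\sum_o\mathrm e^{-\kappa(|j-o|+|l-o|)}$ for some $\kappa>0$, where $o$ runs over the cuts.

Keep only the terms with both sites within $x_*L/3$ of the same cut. Up to an exponentially small vector,

$$
G=\mathrm e^{T_{\rm in}}\Psi,\qquad \Psi=\prod_oU_o\,G^0,
$$

where the $U_o$ are even unitaries on disjoint neighbourhoods of the cuts.

This error is harmless for $n\geq1$. For $n=1$ we use Fannes' inequality. For $n>1$ we need the Schatten norms to be bounded below. The inverse of the time-ordered exponential is a sum of Majorana monomials with bounded total weight, and each monomial is a product unitary. So $\|G\|_p\ge C^{-1}\|G^0\|_p$. Projecting (3.3) onto a single $t$ gives a similar bound for $\chi_K\boxtimes G$.

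The factor $\mathrm e^{T_{\rm in}}$ is local and commutes with every $Q_t$. It therefore suffices to study $\chi_K\boxtimes\Psi$.

**Paramagnet.** On $\Psi$, the two halves of each cut neighbourhood have equal parity, and all other sites are empty. Let $\pi_X$ be the parity of the half at the left end of $X$. Then $\prod_{Y<X}P_Y\Psi=\pi_{A_1}\pi_X\Psi$, and so

$$
Q_t\Psi=\pi_{A_1}^r\prod_X\pi_X^{t_X}\,\Psi .
$$

Each factor acts within one segment. Hence $\chi_K\boxtimes\Psi$ equals $\chi_K\otimes\Psi$ up to local unitaries, and the entropies add.

**Ordered phase.** Let $\sigma_X^x$ act at the midpoint of $X$. On each cut neighbourhood, $\sigma^x_X\sigma_Y^x$ restricts either to the identity or to the full parity string. It therefore commutes with every $U_o$ and fixes $\Psi$. If $Y$ immediately precedes $X$, its eigenvalue on $Q_t\Psi$ is $(-1)^{t_X}$.

An observer in $A$ reads the $t_{A_i}$ from the second chain and $t_{B_i}+t_{A_{i+1}}$ from $\sigma^x_{A_i}\sigma^x_{A_{i+1}}$. Together with $\sum_Xt_X=r$ modulo 2, this determines $t$. The same holds for an observer in $B$.

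Different terms in (3.3) thus have orthogonal supports on both sides. Each $Q_t$ is a product of local unitaries. The Schmidt spectrum is therefore the union over $t$ of the spectra of $\chi_{K,t}\otimes\Psi$, which proves the second statement of section 4.5. $\square$
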